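\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=0.9in]{geometry}
\begin{document}
\title{The Constraints of the First Order Einstein-Hilbert Action with an Arbitrary Background Metric and Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been argued that expanding the first order Einstein-Hilbert (1EH) action about flat space changes its constraint algebra. We examine the first order spin-2 (1S2) action obtained by expanding about an arbitrary metric and an independent, arbitrary symmetric connection in $d\geq3$ dimensions. We find that it retains the first class constraint structure of the 1EH action if and only if the background satisfies both field equations. In particular, there is no discrepancy in flat space. For every background metric and a generic background connection, all constraints become second class and there are exactly $d(d-1)/2+1$ degrees of freedom, which is seven when $d=4$. No background gives more, and this number cannot be reached with a Levi-Civita background connection. The Hamiltonian is then unbounded below, and the count is unchanged by the cubic interaction.
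\end{abstract}
\noindent
Keywords: Palatini action, Dirac constraints, background field, nonmetricity, spin-2 field.

\section{Introduction}

When the Dirac procedure [1] is applied to the 1EH action, three generations of first class constraints appear [2-5]. Chishtie and McKeon [6] compared them with the constraints of the 1S2 action in flat space. They concluded that the Poisson Bracket (PB) algebra of the former does not reduce to that of the latter, and that the cubic interaction does not remove the difference. This raises the question of which backgrounds alter the canonical structure, and how.

Parts of the answer are known. Mi\v{s}kovi\'c and Pons [7] showed that fluctuations about a non-degenerate \emph{solution} of a gauge theory inherit its constraint structure, with an Abelian algebra. The second order Einstein-Hilbert action in flat space is treated in ref.~[8]. When the background connection is the Levi-Civita one, the usual spin-2 gauge invariance requires the Einstein equations [9,10], and the fluctuations obey the linearized equation of prescribed Ricci curvature. DeTurck [11] studied the Cauchy problem for that equation when the Ricci tensor is invertible. However, in the background field method for the 1EH action the background connection is independent and off shell [12,13]. We know of no constraint analysis for such backgrounds.

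We provide one here. We take $d\geq3$, a smooth Lorentzian background metric with spacelike surfaces of constant $t$, and any smooth symmetric background connection. All statements are local, and ``constraints'' are those that remain once the auxiliary components of the connection are eliminated. We find the following.

\begin{itemize}
\item[(A)] In any open region, three conditions are equivalent:
(a) the background connection is Levi-Civita and Ricci flat;
(b) all constraints of the 1S2 action are first class;
(c) its secondary, tertiary and quaternary constraints have vanishing PB with one another.
When they hold, the constraints and their algebra are the weak field limit of those of the 1EH action. The quaternary constraints cannot be omitted from (c).
\item[(B)] For any background metric and a generic background connection (eq.~(31) below), the 1S2 action has no first class constraints and has exactly $d(d-1)/2+1$ degrees of freedom. Its Hamiltonian is unbounded below. For small fields the same count holds when the cubic interaction is included.
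\item[(C)] No background gives more than $d(d-1)/2+1$ degrees of freedom. With a Levi-Civita connection there are at most $d(d-1)/2$, with equality if the Ricci tensor is invertible.
\end{itemize}

That (a) implies (b) corrects ref.~[6] and is an instance of the principle of ref.~[7]. The last statement in (C) is the canonical counterpart of ref.~[11]. The converse in (A), statement (B) and the general bound in (C) are the new results.

\section{The Constraint Structure}

For any $C^\lambda_{\mu\nu}=C^\lambda_{\nu\mu}$ we write $C_\nu=C^\lambda_{\lambda\nu}$ and $\hat C^\lambda_{\mu\nu}=C^\lambda_{\mu\nu}-\delta^\lambda_{(\mu}C_{\nu)}$. Parentheses denote symmetrization with weight one, and a dot between two fields denotes full contraction. With $h^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$ and $G=\hat\Gamma$, the 1EH Lagrangian is
\[ \mathcal L_{EH}=h^{\mu\nu}R_{\mu\nu}=h^{\mu\nu}G^\lambda_{\mu\nu,\lambda}+Q_h(G), \eqno(1)\]
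\[ Q_h(G)=h^{\mu\nu}\left(\frac1{d-1}G_\mu G_\nu-G^\lambda_{\sigma\mu}G^\sigma_{\lambda\nu}\right), \eqno(2)\]
where $R_{\mu\nu}$ is the symmetric part of the Ricci tensor of $\Gamma$. Indices are lowered with the inverse $h_{\mu\nu}$ of $h^{\mu\nu}$.

From now on $(h,G)$ is the background, $\nabla$ is its covariant derivative and $N_\lambda^{\mu\nu}=\nabla_\lambda h^{\mu\nu}$ is its nonmetricity. Up to a divergence,
\[ \mathcal L_{EH}(h+f,G+F)=\mathcal L_{EH}(h,G)+f\cdot R-F\cdot N+\mathcal L_{S2}+\mathcal L_I, \eqno(3)\]
\[ \mathcal L_{S2}=-F^\lambda_{\mu\nu}\nabla_\lambda f^{\mu\nu}+Q_h(F),\qquad \mathcal L_I=Q_f(F). \eqno(4)\]
The background field equations are $N=0$ and $R=0$. We write $Q_h(F)=\frac12F\cdot MF$, with $M$ symmetric and given by
\[ (M\hat C)_\lambda^{\mu\nu}=C_\lambda h^{\mu\nu}-2C^{(\mu}_{\lambda\sigma}h^{\nu)\sigma}. \eqno(5)\]
Thus $-M\hat C$ is the change in $N$ when $\Gamma\to\Gamma+C$. As $h$ determines $g$ for $d\geq3$, $M$ is inverted by the Christoffel formula.

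We first put $\mathcal L_{S2}$ into canonical form. Let $n_\mu=\partial_\mu t$. The momentum conjugate to $f^{\mu\nu}$ is $\pi_{\mu\nu}=-F^0_{\mu\nu}$, and the other components of $F$ enter algebraically. On the subspace $F^0_{\mu\nu}=0$, the kernel of the form $M$ consists of the fields
\[ Z(v)=\hat C,\qquad C^\lambda_{\mu\nu}=v^\lambda n_\mu n_\nu . \eqno(6)\]
To see this, note that a field $F=\hat C$ of this subspace is in the kernel exactly when $(MF)_\lambda^{\mu\nu}$ is proportional to $n_\lambda$. By the Christoffel formula this means that $C^\lambda_{\mu\nu}=n_{(\mu}\gamma_{\nu)}^\lambda-\frac12n^\lambda\gamma_{\mu\nu}$ for a symmetric $\gamma$. The condition $F^0_{ij}=0$ gives $\gamma_{ij}=0$, so that $\gamma_{\mu\nu}=2n_{(\mu}v_{\nu)}$ and $F=Z(v)$. Conversely, $Z(v)^0_{\mu\nu}=0$.

We therefore write $F^i_{\mu\nu}=y^i_{\mu\nu}+Z(u)^i_{\mu\nu}$ with $y^i_{00}=y^i_{0i}=0$. The fields $y$ are auxiliary, and their equations of motion fix them in terms of $z=(f,\pi)$. Eliminating them, as in refs.~[3,5], leaves
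\[ \mathcal L_{S2}=\pi\cdot\dot f-\mathcal H(z)+u^\lambda\chi_\lambda(z),\qquad
v^\lambda\chi_\lambda=Z(v)\cdot(MF-\nabla f). \eqno(7)\]
The momenta conjugate to $u^\lambda$ are the primary constraints, and the $\chi_\lambda$ are the secondary ones. We set $H=\int d^{d-1}x\,\mathcal H$ and $\chi[v]=\int d^{d-1}x\,v^\lambda\chi_\lambda$, with all smearing functions of compact support. A quantity $X$ evolves by
\[ \dot X=DX-\{X,\chi[u]\},\qquad DX=\frac{\partial X}{\partial t}+\{X,H\}. \eqno(8)\]
We define $\tau_\lambda=D\chi_\lambda$. As long as no $u^\lambda$ is fixed, $\tau$ and $D\tau$ are the tertiary and quaternary constraints, and condition (c) refers to $\chi$, $\tau$ and $D\tau$. These are linear in $z$, so their PB do not depend on $z$. By the Jacobi identity, $D$ obeys the Leibniz rule on a PB.

For $h^{\mu\nu}=\eta^{\mu\nu}$ and $\Gamma=0$ the constraints are known [3,6]. In our variables, and with multiples of $\chi$ and its derivatives omitted from $\tau$, they are
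\[ \chi_0=f^{0i}_{,i}-\pi_{00}-\pi_{ii},\qquad \chi_i=-f^{00}_{,i}-2\pi_{0i}, \eqno(9a)\]
\[ \tau_0=f^{ij}_{,ij}-f^{00}_{,ii},\qquad \tau_i=2(\pi_{ij,j}-\pi_{jj,i}). \eqno(9b)\]
They are linearly independent on each Fourier mode with $\vec k\neq0$. Any constant $h$ is reduced to this case by a linear change of coordinates that preserves the slicing.

Now give order zero to $f$ and order one to $F$ and $\partial_i$. On any background, the terms of highest order in $\chi$, $\tau$ and $\mathcal H$ at a point are those of the \emph{frozen} background, in which $h$ keeps its value at that point and $\Gamma=0$. Consequently the $2d$ quantities $\chi_\lambda,\tau_\lambda$ are always independent.

We can find their PB without the explicit form of $\mathcal H$. Let $\Phi=(f,F)$ and $\langle\Phi,\Psi\rangle=\int d^dx\,\Phi\cdot\Psi$. The 1S2 action is $\frac12\langle\Phi,E\Phi\rangle$, where the symmetric operator
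\[ E\Phi=\left(\nabla_\lambda F^\lambda_{\mu\nu},\;MF-\nabla f\right) \eqno(10)\]
is the linearization of $(R,-N)$. Since $R$ and $N$ are covariant, the Lie derivative $L_\xi$ satisfies
\[ ET\xi=B\xi,\qquad T\xi=\left(L_\xi h,\widehat{L_\xi\Gamma}\right),\qquad B\xi=\left(L_\xi R,-L_\xi N\right). \eqno(11)\]
As in Castellani's construction of gauge generators [14], we separate the time derivatives of the parameter. For any function $\epsilon(t)$,
\[ E(\epsilon\Phi)=\epsilon E\Phi+\dot\epsilon E_1\Phi,\quad
T(\epsilon v)=\epsilon Tv+\dot\epsilon T_1v+\ddot\epsilon T_2v,\quad
B(\epsilon v)=\epsilon Bv+\dot\epsilon B_1v. \eqno(12)\]
Here $E_1\Phi=(F^0_{\mu\nu},-n_\lambda f^{\mu\nu})$ is antisymmetric, and
\[ T_2v=(0,Z(v)),\qquad T_1v=(f_v,\hat C_v),\qquad B_1v=\left(2n_{(\mu}R_{\nu)\rho}v^\rho,\,-N_v\right), \eqno(13a)\]
\[ f_v^{\mu\nu}=v^0h^{\mu\nu}-2h^{0(\mu}v^{\nu)},\qquad
(C_v)^\lambda_{\mu\nu}=2n_{(\mu}\nabla_{\nu)}v^\lambda+v^\lambda\nabla_\mu n_\nu, \eqno(13b)\]
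\[ (N_v)_\lambda^{\mu\nu}=v^0N_\lambda^{\mu\nu}+n_\lambda v^\rho N_\rho^{\mu\nu}-2v^{(\mu}N_\lambda^{\nu)0}. \eqno(13c)\]
Comparing derivatives of $\epsilon$ in eq.~(11) gives
\[ E_1T_2=0,\qquad ET_2+E_1T_1=0,\qquad ET_1+E_1T=B_1. \eqno(14a\mbox{-}c)\]

By eqs.~(7, 14b), $\int dt\,\chi[v]=\langle T_2v,E\Phi\rangle=-\langle\Phi,E_1T_1v\rangle$. If $z_v=(f_v,\pi_v)$ are the canonical components of $T_1v$, this says that
\[ \chi[v]=\int d^{d-1}x\,(f\cdot\pi_v-\pi\cdot f_v),\qquad \{\chi[v],z\}=z_v. \eqno(15)\]
Hence $\{\chi[v],\chi[w]\}$ is $\chi[w]$ evaluated on $T_1v$. By eqs.~(14a, 14c) its density is $T_2w\cdot B_1v=-Z(w)\cdot N_v$. Using $Z(w)\cdot X=w^iX_i^{00}-w^0X_i^{i0}$, we obtain
\[ \{\chi[v],\chi[w]\}=\int d^{d-1}x\,\left(v^0w^\lambda-w^0v^\lambda\right)q_\lambda,\qquad q_\lambda=N_\lambda^{00}. \eqno(16)\]
Only the spatial components $q_i$ contribute. Where they do not all vanish, this form has rank two and its kernel is the $(d-2)$-dimensional space
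\[ W=\{v:\ v^0=0,\ q_iv^i=0\}. \]

We next compute $\{\tau[w],\chi[v]\}$ when $v$ and $w$ lie in the kernel of eq.~(16). Choose an auxiliary field $y_v$ so that $\Psi_v=T_1v+(0,y_v)$ satisfies the equation of motion of $y$. By eq.~(14c) this requires $y'\cdot(My_v-N_v)=0$ for all $y'$. Let $H(z,z')$ be the symmetric bilinear form with $H(z,z)=H$. From eq.~(15),
\[ \{\tau[w],\chi[v]\}=\int d^{d-1}x\,(\pi_v\cdot\dot f_w-f_v\cdot\dot\pi_w)-2H(z_v,z_w), \eqno(17)\]
where we have used $\{\chi[\dot w],\chi[v]\}=0$. As $\chi$ vanishes on $z_v$ and $z_w$, the time integral of eq.~(17) is the bilinear form of the action (7), evaluated on $\Psi_v$ and $\Psi_w$. Therefore
\begin{align*}
\int dt\,\{\tau[w],\chi[v]\}&=\langle\Psi_v,E\Psi_w\rangle=\langle T_1v,ET_1w\rangle-\langle y_v,My_w\rangle\\
&=\langle T_1v,B_1w\rangle-\langle T_2v,Bw\rangle-\langle y_v,My_w\rangle\\
&=\int d^dx\left[-2h^{00}R_{\mu\nu}v^\mu w^\nu-\hat C_v\cdot N_w+Z(v)\cdot L_wN-y_v\cdot My_w\right]. \tag{18}
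\end{align*}
The second line follows from eqs.~(14c), (14b) and (11), in that order.

Suppose that $q_i\neq0$, so that $v,w\in W$. Put $P_\lambda{}^\nu=N_\lambda^{\nu0}$ and
\[ A(v,w)=v^\lambda w^\nu n_\alpha n_\beta\nabla_\nu N_\lambda^{\alpha\beta},\qquad
\Delta=(w^\mu v^\lambda-v^\mu w^\lambda)P_\lambda{}^\nu\nabla_\mu n_\nu . \]
We have $(N_w)_\lambda^{0\nu}=n_\lambda w^\rho P_\rho{}^\nu-w^\nu q_\lambda$, which is traceless. We also have $(C_v)_\nu=n_\nu\nabla_\lambda v^\lambda$ and $L_wn=0$. The derivatives of $v$ and $w$ in eq.~(18) are then removed by $n_\lambda\nabla_\nu v^\lambda=-v^\lambda\nabla_\nu n_\lambda$ and $q_\lambda\nabla_\nu v^\lambda=-v^\lambda\nabla_\nu q_\lambda$, and likewise for $w$. This gives
\[ \hat C_v\cdot N_w=2A(v,w)+2\Delta,\qquad
Z(v)\cdot L_wN=v^\lambda L_wq_\lambda=A(v,w)-A(w,v)+2\Delta. \eqno(19)\]

The last term of eq.~(18) is algebraic, and we evaluate it in coordinates with $h^{0i}=0$ at the point considered. Let $\alpha_i=P_{ik}v^k$, $\beta_k=v^iP_{ik}$ and
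\[ c_i=-\frac{\alpha_i}{d-2},\qquad S_{ijk}=v_jP_{ik}+v_kP_{ij}+2c_ih_{jk}. \]
Let the non-zero components of $C$ be
\[ C^0_{0i}=c_i,\qquad C^j_{0i}=\frac{v^jq_i}{h^{00}},\qquad
C^l_{ik}=\frac12h^{lj}\left(S_{ijk}+S_{kji}-S_{jik}\right). \eqno(20)\]
Then $C_0=0$, $C_i=2c_i$ and $\hat C^0_{\mu\nu}=0$, while eq.~(5) gives $(M\hat C)_i^{\mu\nu}=-2v^{(\mu}P_i{}^{\nu)}=(N_v)_i^{\mu\nu}$. So $y_v=\hat C$ up to a field of the form (6), which does not contribute, and $y_v\cdot My_v=-2\hat C^i_{jk}v^jP_i{}^k$. Collecting terms,
\[ \{\tau[w],\chi[v]\}=\int d^{d-1}x\;\sigma(v,w)\qquad(v,w\in W), \eqno(21a)\]
where $\sigma$ is the symmetric bilinear form with
\begin{align*}
\sigma(v,v)={}&-2v^iv^j\left(h^{00}R_{ij}+n_\mu n_\nu\nabla_iN_j^{\mu\nu}\right)\\
&+\beta_i\beta^i+2\alpha_i\beta^i-\frac{d-4}{d-2}\,\alpha_i\alpha^i+v_jv^j\,P_{ik}\left(P^{ki}-P^{ik}\right). \tag{21b}
\end{align*}
No derivative of $v$ or $w$ remains. If instead $N=0$, every $v$ is in the kernel of eq.~(16), $y_v=0$, and eq.~(18) gives
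\[ \{\tau[w],\chi[v]\}=-2\int d^{d-1}x\;h^{00}R_{\mu\nu}v^\mu w^\nu\qquad(\mbox{all }v,w). \eqno(22)\]

One more identity is needed. We call $\Phi$ a \emph{driven} solution if it satisfies all equations of motion of $\mathcal L_{S2}$ except $\chi=0$. For given $u$ and initial $z$, eq.~(8) determines a unique driven solution as a formal power series. On it, $\langle T\xi,E\Phi\rangle$ is the integral of $\chi$ times the $u$ component of $T\xi$. That component is $\ddot\xi$ plus terms with fewer time derivatives. Since $\langle T\xi,E\Phi\rangle=\langle B\xi,\Phi\rangle$, we have
\[ \ddot\chi+a_1\dot\chi+a_0\chi=B^\dagger\Phi, \eqno(23)\]
where $a_0,a_1$ are spatial differential operators and
\[ (B^\dagger\Phi)_\rho=f\cdot R_{,\rho}-2\left(f^{\mu\nu}R_{\nu\rho}\right)_{,\mu}+N\cdot F_{,\rho}
+\left(F^\lambda_{\mu\nu}N_\rho^{\mu\nu}\right)_{,\lambda}-2\left(F^\lambda_{\mu\rho}N_\lambda^{\mu\nu}\right)_{,\nu}. \eqno(24)\]
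Eq.~(23) is a differential consequence of the driven equations, so it holds for formal series as well.

We can now prove (A). Let $N=R=0$. By eqs.~(16, 22), $\{\chi,\chi\}=\{\tau,\chi\}=0$. Eq.~(23) becomes $D\tau=-a_1\tau-a_0\chi$, so the procedure ends at the third generation, and $\{\tau,\tau\}=D\{\tau,\chi\}-\{D\tau,\chi\}=0$. There are $3d$ first class constraints and $d(d-3)/2$ degrees of freedom. Thus (a) implies (b).

To compare with the 1EH action, note that eq.~(6) does not involve $h$. Hence, on any background, $\mathcal L_{S2}+\mathcal L_I$ also takes the form (7), with $\tilde H=H+O(z^3)$ and $\tilde\chi=\chi+O(z^2)$. It follows that $\tilde\tau=\tau+O(z^2)$. When $N=R=0$, eq.~(3) shows that this system \emph{is} the 1EH action in translated variables. (In flat space this is the basis of Deser's derivation of the Einstein equations [15].) For any of its constraints $\tilde\phi$, put $\phi_\kappa(z)=\kappa^{-1}\tilde\phi(\kappa z)$. In the weak field limit $\kappa\to0$,
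\[ \phi_\kappa\to\phi,\qquad \kappa^{-2}\tilde H(\kappa z)\to H,\qquad
\{\phi_\kappa,\phi'_\kappa\}(z)=\{\tilde\phi,\tilde\phi'\}(\kappa z)\to\{\phi,\phi'\}. \eqno(25)\]
A relation $\{\tilde\phi,\tilde\phi'\}=c\,\tilde\phi''$ becomes $\{\phi_\kappa,\phi'_\kappa\}=\kappa c\,\phi''_\kappa$, so the 1EH algebra contracts to the Abelian 1S2 algebra. This factor of $\kappa$ accounts for the difference between the two algebras displayed in ref.~[6]. The scalar tertiary constraints also agree. That of the 1EH action is $(h^{00}h^{ij}-h^{0i}h^{0j})_{,ij}$ plus terms of at least second order about flat space [6], and its linear part is $-\tau_0$ of eq.~(9b).

If (b) holds, then $\{\chi,\chi\}=0$, so $\tau$ is a constraint. Then $\{\tau,\chi\}=0$, so $D\tau$ is a constraint as well, and (c) follows.

It remains to show that (c) implies (a). The difficulty is that (c) concerns a single slicing, and eq.~(16) by itself only gives $N_i^{00}=0$. We recover the other components by testing eq.~(23) on suitable driven solutions.

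Take any point of the region as the origin. Let $\xi^\mu=t^3\zeta^\mu(\vec x)$, with $\zeta$ a homogeneous polynomial of degree $s$. By eq.~(11), the fields
\[ f_*^{\mu\nu}=h^{\mu\nu}(0)\,\xi^\lambda_{,\lambda}-2h^{\lambda(\mu}(0)\,\xi^{\nu)}_{,\lambda},\qquad
F_*=\hat C,\quad C^\lambda_{\mu\nu}=\xi^\lambda_{,\mu\nu} \eqno(26)\]
solve the equations of the frozen background, and they vanish at $t=0$. Let $\Phi$ be the formal driven solution on the true background that has the same $u$ as $F_*$ and has $z=0$ at $t=0$. It has two properties.

First, the Taylor series of $f$ and $F$ begin with $f_*$ and $F_*$, in degrees $s+2$ and $s+1$. Indeed, grade $\Phi$ by grouping the part of $f$ of degree $j$ with the part of $F$ of degree $j-1$. The frozen operator $E$ respects this grading, and the rest of $E$ raises the degree. The lowest non-zero part of $\Phi$ is therefore a driven solution of the frozen problem with zero initial data. By uniqueness it is given by eq.~(26).

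Second, $\chi$ is divisible by $t^6$. Indeed, by (c),
\[ \{D^2\tau,\chi\}=D\{D\tau,\chi\}-\{D\tau,\tau\}=0, \]
so eq.~(8) gives $d^j\chi/dt^j=D^j\chi$ for $j\leq4$. As $u=O(t)$, we have $z=O(t^2)$. All of these derivatives are then $O(t^2)$, which gives $\chi=O(t^6)$.

By eq.~(23), $B^\dagger\Phi=O(t^4)$. Its part of degree $s$ is $\mathcal P(\partial)\xi$, where $\mathcal P$ is the constant third order operator obtained by inserting eq.~(26) into the $\partial F$ terms of eq.~(24). This part has degree at most three in $t$, so it vanishes. Writing $\mathcal P=\sum_{j\leq3}\mathcal P_j(\vec\partial)\,\partial_t^j$ and comparing powers of $t$, we get $\mathcal P_j\zeta=0$ for all $\zeta$. Hence $\mathcal P=0$.

The symbol of $\mathcal P$ is, up to sign, the contraction that led to eq.~(16), with $n_\mu$ replaced by an arbitrary covector $k_\mu$. Thus $(k_\rho N_\lambda^{\mu\nu}-k_\lambda N_\rho^{\mu\nu})k_\mu k_\nu=0$ for all $k$. It follows that $N_\lambda^{\mu\nu}k_\mu k_\nu$ is $k_\lambda$ times a linear form in $k$, so that throughout the region
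\[ N_\lambda^{\mu\nu}=2\delta_\lambda^{(\mu}V^{\nu)} \eqno(27)\]
for some vector density $V$.

With eq.~(27), the terms of eq.~(24) that contain $N$ reduce to $2V^\nu(F_{\nu,\rho}-F_{\rho,\nu})-2F_\rho V^\nu_{,\nu}$. On a driven solution the variation of $N$ is linear in $\chi$. Linearizing the identity $h_{\mu\nu}N_\lambda^{\mu\nu}=(\ln|\det h^{\mu\nu}|)_{,\lambda}-(d-2)\Gamma_\lambda$ therefore gives
\[ F_\lambda=-\frac b2\left(f^\mu_{\mu,\lambda}+2f_{\lambda\nu}V^\nu\right)+O(t^6),\qquad b=\frac{d-1}{d-2}. \eqno(28)\]
The gradient drops out of the curl. Up to $O(t^5)$, $B^\dagger\Phi$ is then a first order operator acting on $f$ alone, with principal part
\[ -2R_{\nu\rho}f^{\mu\nu}_{,\mu}-2bV^\nu V^\sigma\left(f_{\nu\sigma,\rho}-f_{\rho\sigma,\nu}\right)+bV^\nu_{,\nu}f^\mu_{\mu,\rho}. \eqno(29)\]
We repeat the argument used for $\mathcal P$, now in degree $s+1$. It shows that the symbol of eq.~(29) annihilates $f^{\mu\nu}=(k\cdot v)h^{\mu\nu}-2k^{(\mu}v^{\nu)}$ for all $k$ and $v$. Contracting with $v^\rho$,
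\[ 2k^2R_{\mu\nu}v^\mu v^\nu-2b\left[(k\cdot v)V-(k\cdot V)v\right]^2+(d-1)V^\nu_{,\nu}(k\cdot v)^2=0. \eqno(30)\]
As $d\geq3$, every null $k$ is orthogonal to some spacelike $v$. For this choice eq.~(30) gives $k\cdot V=0$. Null covectors span the cotangent space, so $V=0$ throughout the region. Eq.~(30) then gives $R_{\mu\nu}=0$, and (a) is proved.

To see that the quaternary constraints are needed in (c), take $\Gamma=0$, $h^{00}=-1$, $h^{0i}=0$ and $h^{ij}=e^t\delta^{ij}$. Then $R=0$, and the only non-zero components of $N$ are $N_0^{ij}=e^t\delta^{ij}$. By eq.~(16), $\{\chi,\chi\}=0$. Using the driven equation $F^\lambda_{ij,\lambda}=0$, eq.~(24) becomes
\[ (B^\dagger\Phi)_0=e^t\left(F^0_{ii}-F^k_{ii,k}-2F^0_{0i,i}\right),\qquad
(B^\dagger\Phi)_k=e^t\left(F^0_{ii,k}-2F^0_{ik,i}\right). \]
Neither expression contains $u$, so $\{\tau,\chi\}=0$ by eq.~(23). Here $y_v=0$, and both expressions vanish on $T_1v$, for which $F^0_{ij}=0$, $F^k_{ii}=-v^0_{,k}$ and $F^0_{0i}=\frac12v^0_{,i}$. Hence $\{D\tau,\chi\}=0$, and so $\{\tau,\tau\}=0$. The first three generations thus have the flat space algebra, although the background is off shell. This completes the proof of (A).

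We now turn to (B). We call a background \emph{generic} where
\[ q_i\neq0\qquad\mbox{and}\qquad \sigma\mbox{ is non-degenerate on }W. \eqno(31)\]
For a given metric, this holds on an open dense set of values of $\Gamma$ and its first derivatives at a point. Indeed, $N$ can be varied freely because $M$ is invertible. Also, varying $\Gamma^0_{ij,0}$ changes $R_{ij}$ arbitrarily and changes nothing else in eq.~(21b).

A simple example is $h^{\mu\nu}=\eta^{\mu\nu}$ with $\Gamma^1_{ij}=m\delta_{ij}$ and all other components zero, for any constant $m\neq0$. Here $q_i=m\delta_i^1$ and $P_{ik}=0$. On $W$ we have $R_{ij}=m^2\delta_{ij}$ and $\nabla_iN_j^{00}=-m^2\delta_{ij}$, so that $\sigma_{ij}=4m^2\delta_{ij}$.

On a generic background, preservation of $\chi$ requires $\tau[v]=\{\chi[v],\chi[u]\}$ for all $v$. By eq.~(16), two of these conditions fix $u^0$ and $q_iu^i$. The other $d-2$ are the tertiary constraints $\tau[w]=0$ with $w\in W$. By eq.~(21a), preservation of these fixes the remaining components of $u$ algebraically, and the procedure ends. The $d$ equations that fix $u$ form second class pairs with the primary constraints.

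Order the remaining constraints as $(\chi_W,\chi_\perp,\tau_W)$, where $\perp$ denotes a complement of $W$. Their PB form the matrix
\[ \begin{pmatrix}0&0&-\sigma\\ 0&\omega&*\\ \sigma&*&*\end{pmatrix}, \eqno(32)\]
where $\omega$ is the invertible $2\times2$ matrix given by eq.~(16) and the asterisks are spatial differential operators. This matrix is triangular about its antidiagonal, whose entries are algebraic and invertible. Its inverse is therefore a differential operator. All $2d-2$ constraints are second class, and the number of degrees of freedom is
\[ \frac12\left[d(d+1)-(2d-2)\right]=\frac{d(d-1)}2+1. \eqno(33)\]

The same steps prove (C). Wherever $q_i\neq0$, the $2d-2$ independent constraints $\chi,\tau_W$ are present whether or not $\sigma$ is degenerate, so eq.~(33) is an upper bound. Wherever $q_i$ vanishes identically, all $2d$ of $\chi,\tau$ are constraints, and the bound is $d(d-1)/2$. These two cases cover a dense open set. If $N=0$ and $R_{\mu\nu}$ is invertible, eq.~(22) shows that the $2d$ constraints are second class and that their preservation fixes $u$. The second bound is then attained.

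We next show that $H$ is unbounded below on a generic background. Consider first the frozen background at a point. By eq.~(9) there is a plane wave $z$ with $\chi=\tau_i=0$ and $\tau_0\neq0$. Adding $z_v$ changes none of these values, as the frozen constraints commute. There we also have $2H(z,z_v)=\tau[v](z)$ and $H(z_v,z_v)=0$, so that
\[ H(z+z_v)=H(z)+\tau[v](z). \eqno(34)\]
A suitable plane wave $v^0$ thus makes the mean energy density negative, while $\chi=\tau_W=0$.

On the true background, we use this polarization to form a wave packet
\[ (f,\pi)=\mathrm{Re}\left[(\bar f,\ell\bar\pi)\,e^{i\ell\vec k\cdot\vec x}\right] \]
supported near the point, with $\ell$ large. The leading symbol of the constraints $\chi,\tau_W$ is onto. We can therefore choose $(\bar f,\bar\pi)$ smoothly in its kernel, and correct them order by order in $1/\ell$ until the constraints are violated only by an arbitrarily high power of $1/\ell$. This remainder is removed exactly by adding the PB of $z$ with smeared constraints, the smearing functions being given by the local inverse of eq.~(32). The result lies on the constraint surface and has $H=-c\,\ell^2+O(\ell)$ with $c>0$.

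Finally we include $\mathcal L_I$. Let $z$ satisfy $\tilde\chi=0$ at time $t_0$. Consider the history $z+(t-t_0)\{z,\tilde H\}$, with $u=0$ and $y$ given by its equation of motion, and add it to $(h,G)$ to form a new background. By eq.~(3), the 1S2 action of the new background is the quadratic part of $\mathcal L_{S2}+\mathcal L_I$ about this history. Its $\chi$ and $H$ are thus the differential of $\tilde\chi$ and half the Hessian of $\tilde H$. Since $\dot z=\{z,\tilde H\}$ at $t_0$, its $\tau$ is the differential of $\tilde\tau$ at that time.

A PB depends only on differentials. The PB of $\tilde\chi$ with $\tilde\chi$ and $\tilde\tau$ are therefore given by eqs.~(16, 21), evaluated on the new background. Its $q_i$ equals $q_i-\tilde\chi_i=q_i$ at $t_0$, so $W$ and $\omega$ are unchanged. Its $\sigma$ stays non-degenerate when $z$ and finitely many of its derivatives are small. The steps leading to eqs.~(32, 33) then apply without change, which completes the proof of (B).

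\section{Discussion}

We have shown that an expansion about a background alters the constraint structure of the 1EH action precisely when that background is off shell. The cause is the omission of the terms $f\cdot R-F\cdot N$ from eq.~(3). In flat space these terms vanish. The two routes to the path integral contrasted in ref.~[6] then start from one constrained system, written in variables that differ by a translation.

Off shell, $\mathcal L_{S2}+\mathcal L_I$ is the 1EH Lagrangian with external sources $-R$ and $N$ for the metric and the connection. A source for the metric alone leads to at most six modes in four dimensions, the number familiar from a general graviton mass term [16]. A generic source for the connection leads to seven. The reason is visible in eq.~(16): two secondary constraints become second class with each other, and so have no tertiary descendants. By the example following eq.~(31), this happens for a flat metric and an arbitrarily small constant connection. In that example $H$ is the conserved energy.

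These results concern the action before gauge fixing. They do not conflict with the loop calculations of refs.~[12,13], in which a gauge fixing term is present. They do show that this term cannot be interpreted as fixing a gauge freedom of the fluctuation action on a generic off-shell background, since that action has none. We have not determined the exact number of modes on every non-generic off-shell background. For these, (A) shows that some constraints are second class and (C) bounds the number of modes.

\begin{thebibliography}{99}
\bibitem{1} P.A.M. Dirac, ``Lectures on Quantum Mechanics'' (Dover, Mineola 2001).
\bibitem{2} R.N. Ghalati and D.G.C. McKeon, arXiv:0712.2861.
\bibitem{3} D.G.C. McKeon, \textit{Int. J. Mod. Phys.} \textbf{A25}, 3453 (2010), arXiv:1005.3001.
\bibitem{4} N. Kiriushcheva and S.V. Kuzmin, \textit{Eur. Phys. J.} \textbf{C70}, 389 (2010), arXiv:0912.3396.
\bibitem{5} F. Chishtie and D.G.C. McKeon, \textit{Class. Quant. Grav.} \textbf{29}, 235016 (2012), arXiv:1207.2302.
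\bibitem{6} F. Chishtie and D.G.C. McKeon, ``The Canonical Structure of the First Order Einstein-Hilbert Action with a Flat Background'', arXiv:1304.5613.
\bibitem{7} O. Mi\v{s}kovi\'c and J.M. Pons, \textit{J. Phys.} \textbf{A39}, 9611 (2006).
\bibitem{8} K.R. Green, N. Kiriushcheva and S.V. Kuzmin, \textit{Eur. Phys. J.} \textbf{C71}, 1678 (2011), arXiv:0710.1430.
\bibitem{9} C. Aragone and S. Deser, \textit{Nuovo Cim.} \textbf{B57}, 33 (1980).
\bibitem{10} S. Deser and M. Henneaux, ``A Note on Spin Two Fields in Curved Backgrounds'', arXiv:gr-qc/0611157.
\bibitem{11} D.M. DeTurck, \textit{Compositio Math.} \textbf{48}, 327 (1983).
\bibitem{12} I.L. Buchbinder and I.L. Shapiro, \textit{Acta Phys. Polon.} \textbf{B16}, 103 (1985).
\bibitem{13} F.T. Brandt and G.A. Menezes, ``Off-shell one-loop counterterms of Palatini gravity with an independent background connection'', arXiv:2611.20295.
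\bibitem{14} L. Castellani, \textit{Ann. Phys.} \textbf{143}, 357 (1982).
\bibitem{15} S. Deser, \textit{Gen. Rel. Grav.} \textbf{1}, 9 (1970).
\bibitem{16} D.G. Boulware and S. Deser, \textit{Phys. Rev.} \textbf{D6}, 3368 (1972).
\end{thebibliography}
\end{document}
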